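# Optimal-size approximations of the multicover bifiltration

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multicover bifiltration of $n$ points in $\mathbb R^d$ records, for every $r$ and $k$, the region covered by at least $k$ of the $r$-balls around the points. Corbet, Kerber, Lesnick and Osang gave exact models of size $O(n^{d+1})$, and Alonso gave a $(1+\varepsilon)$-approximation of linear size for fixed $\varepsilon$. We determine the optimal worst-case size for all $n$ and all $\varepsilon\in[0,1]$: in fixed dimension, it is $\Theta(n\min\{n,1/\varepsilon\}^d)$. The upper bound is attained by a 1-critical simplicial bifiltration of dimension $d+1$. It needs no general position assumption, and it can be computed in time $O(n\log n)$ plus time linear in the size bound. The lower bound holds already for the number of generators of persistent homology, in every degree below $d$. In particular, the rhomboid bifiltration is an exact model of optimal worst-case size.

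## 1 Introduction

Fix a dimension $d\ge1$ and a set $A\subset\mathbb R^d$ of $n$ *sites*. The *multicover bifiltration* $\mathrm{Cov}$ consists of the spaces
$$\mathrm{Cov}_{r,k}=\{x\in\mathbb R^d \mid \text{the closed $r$-ball around $x$ contains at least $k$ sites}\},$$
for $r\in[0,\infty)$ and $k\in\mathbb N=\{0,1,\dots\}$. To compute its persistent homology, one replaces it by a finite combinatorial object. We ask how small this object can be if $k$ is kept exact and $r$ may be off by a factor $1+\varepsilon$. Throughout, implicit constants depend only on $d$, and $1/0=\infty$.

### 1.1 Motivation and prior work

The multicover bifiltration involves no auxiliary parameter and is robust to outliers [6]. Sheehy's simplicial model for it [21] has exponential size. Corbet, Kerber, Lesnick and Osang [9] proved that, for sites in general position, there are models of size $O(n^{d+1})$. One of them is a bifiltration of the rhomboid tiling of Edelsbrunner and Osang [13]. McCabe [19] recently noted that no asymptotically smaller exact model is known.

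Approximation improves the dependence on $n$. Buchet, Dornelas and Kerber [8] obtained linear size for bounded $k$. Alonso [1] obtained size $O(n)$ for all $k$ at once, in any norm. His running time is $O(n\log\Delta)$, where $\Delta$ is the spread of $A$. These bounds are for fixed $\varepsilon$. Alonso's construction subdivides a nerve of balls, on the order of $\varepsilon^{-d}$ of which can share a point, so its hidden constant is at least exponential in $1/\varepsilon$. Kolbe and Mayr [17] use random sampling for a different guarantee, with additive error in both parameters.

Lower bounds on size are known for the subdivision-Rips bifiltration [18], and for Rips and intrinsic Čech filtrations of general metric spaces [19]. They do not cover the multicover bifiltration in fixed dimension.

### 1.2 Contributions

We show that the smallest simplicial $(1+\varepsilon)$-approximation of $\mathrm{Cov}$ has worst-case size
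$$\Theta\big(n\cdot\min\{n,1/\varepsilon\}^d\big)\qquad\text{for all } n\ge1 \text{ and } 0\le\varepsilon\le1 .$$

Our first contribution is the upper bound, with an algorithm whose running time does not depend on the spread (Theorem 12). The starting point is the arrangement of $n$ hyperplanes in the space of spheres, which is dual to the rhomboid tiling [13]. For $M\approx1/\varepsilon$, we cut this space into $O(n/M)$ regions and use only $O(M)$ hyperplanes in each. The total complexity is then $O((n/M)M^{d+1})$.

This is possible because a cluster of arbitrarily many sites can be replaced by $O(M)$ hyperplanes, except for small spheres close to the cluster. The main difficulty is to keep the approximate number of enclosed sites monotone in the radius. Otherwise, rounding could create homology classes that never die.

Our second contribution is the matching lower bound (Theorem 13). It applies to every persistence module interleaved with $H_i(\mathrm{Cov})$, for each $0\le i<d$, regardless of how the module was obtained.

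Several ingredients come from earlier work.

- Treating distant clusters as single objects goes back to Barnes and Hut [3] and is standard in approximate range counting [2]. Har-Peled and Kumar [16] group the sites into $O(n/k)$ clusters to approximate the $k$-th neighbor distance for one $k$.
- For $\varepsilon=0$, our construction is essentially the barycentric subdivision of the arrangement in [13], and its running time follows from [12].
- The lower bound factors a structure map through the approximating module, as in [18, 19]. Its cycles come from critical spheres of the kind analyzed in [11, 20].

## 2 Background

### 2.1 Bifiltrations and approximations

All diagrams are indexed by $[0,\infty)\times\mathbb N^{\mathrm{op}}$, so maps increase $r$ and decrease $k$. Two diagrams of spaces are *weakly equivalent* if a zigzag of natural, objectwise homotopy equivalences connects them.

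For $\lambda\ge1$, a *$\lambda$-interleaving* of $X$ and $Y$ consists of natural maps $X_{r,k}\to Y_{\lambda r,k}$ and $Y_{r,k}\to X_{\lambda r,k}$ whose composites are the structure maps. Following [7, 18], $X$ is a *$\lambda$-approximation* of $Y$ if $X$ and $Y$ are weakly equivalent to $\lambda$-interleaved diagrams. Their homology modules, over any field $\mathbb F$, are then $\lambda$-interleaved.

The *size* of a simplicial bifiltration counts each simplex once for each minimal index at which it appears. The bifiltration is *1-critical* if each simplex has just one such index.

### 2.2 A nerve lemma for posets

The *order complex* $\mathrm{Ord}(\Lambda)$ of a finite poset $\Lambda$ has the nonempty chains as its simplices. We use the following variant of the nerve theorem for pointed convex covers [4].

**Lemma 1.** *Let $(C_\sigma)_{\sigma\in\Lambda}$ be nonempty compact convex sets in a Euclidean space, with $C_\sigma\subseteq C_\tau$ for $\sigma\le\tau$. Suppose that for each point $y$ of their union $C$, the set $\{\sigma\mid y\in C_\sigma\}$ has a least element. Choose points $p_\sigma\in C_\sigma$. Then the piecewise linear map $f:\mathrm{Ord}(\Lambda)\to C$ with $f(\sigma)=p_\sigma$ is a homotopy equivalence.*

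*Proof.* The complex $K_\sigma=\mathrm{Ord}(\Lambda_{\le\sigma})$ is a cone, and $f(K_\sigma)\subseteq C_\sigma$ by convexity. We build $g:C\to\mathrm{Ord}(\Lambda)$ with $g(C_\sigma)\subseteq K_\sigma$, following a linear extension of $\Lambda$. By hypothesis, $C_\sigma$ meets the earlier sets exactly in the closed set $\bigcup_{\tau<\sigma}C_\tau$. There $g$ is already defined, with values in $K_\sigma$. A finite contractible complex is an absolute retract, so $g$ extends over $C_\sigma$.

The map $fg$ preserves each $C_\sigma$, so it is linearly homotopic to the identity. The map $gf$ preserves each $K_\sigma$, so it is homotopic to the identity by the carrier lemma [5, Lemma 10.1]. ∎

In both of our applications, the points $p_\sigma$ do not depend on $(r,k)$. The maps $f$ are therefore natural.

### 2.3 Spheres and arrangements

We view $p=(x,z)\in\mathbb R^d\times\mathbb R$ as the sphere with center $x$ and squared radius $s(p)=\|x\|^2+z$, which may be negative. The function $s$ is convex. Moving *up* means increasing $z$ with $x$ fixed. The *power* of $y\in\mathbb R^d$ is
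$$\pi_p(y)=\|y-x\|^2-s(p)=\|y\|^2-2\langle x,y\rangle-z,$$
an affine function of $p$. We write $\mu(x,s)=|\{a\in A\mid \|x-a\|^2\le s\}|$.

Faces of a hyperplane arrangement are relatively open, and *chambers* are the full-dimensional faces. Our arrangements may be degenerate.

**Lemma 2.** *An arrangement of $m$ hyperplanes in $\mathbb R^{d+1}$ that has a vertex has $O(m^{d+1})$ chains of faces.*

*Proof.* Every chain extends to a complete flag $F_0<\dots<F_{d+1}$. For each $j\ge1$, record a hyperplane containing $F_{j-1}$ but not $F_j$, and the side of it on which $F_j$ lies. The hyperplanes determine the affine hulls of all the $F_j$, and hence $F_0$. The sides then determine $F_1,\dots,F_{d+1}$ in turn. So there are at most $(2m)^{d+1}$ complete flags. ∎

The incidence graph of an arrangement, with a point in each face, can be computed in time $O(m^{d+1})$ by inserting the hyperplanes one at a time [12, 14], [10, Chapter 7].

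### 2.4 Dyadic cubes

*Dyadic cubes* are the half-open cubes obtained from $Q_0=[0,1)^d$ by repeated halving. Any two are nested or disjoint. A dyadic cube $Q$ has side $\ell_Q$ and center $c_Q$, and $3Q$ is the concentric half-open cube of side $3\ell_Q$. The *neighbors* of $Q$ are the dyadic cubes of side $\ell_Q$ in $3Q$, including $Q$ itself.

A *cube tree* is a finite set of dyadic cubes that contains $Q_0$ and, with any two members, the smallest dyadic cube containing both. Under inclusion it is a rooted tree with at most $2^d$ children per node.

We use three standard facts on compressed quadtrees [15, Chapter 2]. Running times refer to the real RAM with the floor and bit operations used there.

- Any $m\ge1$ dyadic cubes extend to a cube tree with $O(m)$ members, in time $O(m\log m)$.
- Within the same time, one can prepare for $O(\log m)$-time queries that return the smallest member containing a given dyadic cube.
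- For $A\subset Q_0$, one can build in time $O(n\log n)$ a cube tree with $O(n)$ members in which every site lies in a leaf and every leaf contains one site.

## 3 An approximate counting function

After translating and rescaling, assume $A\subset(0,1)^d$. Fix $\varepsilon\in[0,1]$ and put
$$M=\min\{n,\lceil 32d/\varepsilon\rceil\},\qquad \eta=4d/M .$$

### 3.1 Clusters

For a member $B$ of a cube tree, let $A_B=A\cap B$. Let $O_B$ be the set of sites in $B$ that lie in no child of $B$.

**Lemma 3.** *In time $O(n\log n)$ one can compute a cube tree $\mathcal B$ with $O(n/M)$ members such that $|O_B|\le2^dM$ for all $B\in\mathcal B$.*

*Proof.* Traverse the compressed quadtree of $A$ bottom-up. Select a cube if at least $M$ of its sites lie in no previously selected cube. At most $n/M$ cubes are selected. Each has at most $2^dM$ such sites, because each child passes on fewer than $M$. Fewer than $M$ sites are left over at the end. Add $Q_0$ and extend to a cube tree. Adding further cubes only splits the sets $O_B$. ∎

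We call the members of $\mathcal B$ *clusters*. If $M=n$, we simply take $\mathcal B=\{Q_0\}$. Otherwise we have $4\eta\le\varepsilon/2$.

### 3.2 Tables

For a cluster $B$, define
$$D_B(x)=\frac{\ell_B}2+\|x-c_B\|_\infty=\max_{y\in\overline B}\|x-y\|_\infty,\qquad E_B(x)=\frac{\ell_B}2\,D_B(x).$$
We measure errors in the power in units of $E_B$. These units shrink geometrically down the tree:
$$E_{B'}(x)\le\tfrac12E_B(x)\quad\text{whenever } B'\subsetneq B. \tag{1}$$

**Lemma 4.** *For every cluster $B$ there is a function $N_B:\mathbb R^{d+1}\to\mathbb N$ with the following properties.*

1. *For all $p=(x,z)$,*
$$|\{a\in A_B\mid \pi_p(a)\le2\eta E_B(x)\}|\ \le\ N_B(p)\ \le\ |\{a\in A_B\mid\pi_p(a)\le4\eta E_B(x)\}| .$$
2. *$N_B(p)$ does not decrease as $p$ moves up.*
3. *$N_B$ is locally constant outside an explicit set of $O(M)$ hyperplanes.*

*After $O(nM^d)$ total preprocessing time, each $N_B$ can be evaluated in constant time.*

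*Proof.* Write $c=c_B$ and $\rho=\ell_B/2$. The coordinates
$$u=\frac{x-c}{D_B(x)},\qquad w=\frac{\pi_p(c)}{E_B(x)}$$
give a homeomorphism $\mathbb R^{d+1}\to(-1,1)^d\times\mathbb R$. Moving up fixes $u$ and decreases $w$. We have $\rho/D_B(x)=1-\|u\|_\infty$. Hence, for a site $a=c+\rho y$ of $A_B$, where $y\in[-1,1]^d$,
$$f_a(p):=\frac{\pi_p(a)}{E_B(x)}=w-2\langle u,y\rangle+(1-\|u\|_\infty)\|y\|^2 .$$
Thus $|f_a-w|\le3d$, and $f_a$ is $4d$-Lipschitz in $(u,w)$ for the maximum norm.

We first construct, from the leaves to the root, functions $\tilde N_B$ that have property 2 and satisfy
$$|\{a\in A_B\mid f_a(p)\le-\eta\}|\le\tilde N_B(p)\le|\{a\in A_B\mid f_a(p)\le\eta\}|. \tag{2}$$
Put $\tilde N_B=|A_B|$ where $w<-3d$, and $\tilde N_B=0$ where $w\ge3d$. This is consistent with (2). Divide the remaining range by the half-open grid of mesh $1/M$ in the coordinates $(u,w)$. Let $\hat p=(\hat x,\hat z)$ be the center of the grid cell containing $p$, and put
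$$\tilde N_B(p)=|\{a\in O_B\mid\pi_{\hat p}(a)\le0\}|+\sum_{B'\text{ child of }B}\tilde N_{B'}(\hat p).$$
By induction and by (1) at $\hat x$, this value lies between the number of $a\in A_B$ with $f_a(\hat p)\le-\eta/2$ and the number with $f_a(\hat p)\le\eta/2$. Since $|f_a(p)-f_a(\hat p)|\le2d/M=\eta/2$, we obtain (2). As $p$ moves up, $\hat p$ stays fixed or moves up. All values lie in $[0,|A_B|]$, so property 2 also follows by induction.

Now define $N_B(u,w)=\tilde N_B(u,w-3\eta)$. This shift turns (2) into property 1 and preserves property 2.

Since $3\eta$ is a multiple of $1/M$, the function $N_B$ is locally constant outside $O(M)$ sets of the form $\{u_i=j/M\}$, with $|j|<M$, or $\{w=j/M\}$. Their equations are
$$x_i-c_i=(j/M)D_B(x)\qquad\text{and}\qquad \pi_p(c)=(j/M)\rho D_B(x).$$
At every point, $D_B$ agrees with one of the $2d$ affine functions $\rho\pm(x_l-c_l)$. Substituting any of these gives an affine equation with a nonzero coefficient of $x_i$ or of $z$, respectively. So each set lies in a union of $2d$ hyperplanes, which proves property 3.

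We store $\tilde N_B$ as a table with $(2M)^d$ vertical columns of $6dM$ entries each. In a given column, each site of $O_B$ is counted from some entry upward. Bucketing these thresholds and taking prefix sums costs $O(M)$ per column. The children contribute $O(1)$ lookups per entry. The total is $O(M^{d+1})$ for each of the $O(n/M)$ clusters. ∎

### 3.3 Regions

Let $\mathcal Q$ be a cube tree with $O(n/M)$ members that contains all neighbors of all clusters. The *tent* of $Q\in\mathcal Q$ is the convex polyhedron
$$T_Q=\{p\mid x\in\overline Q,\ \pi_p(c_Q)\ge-d\ell_Q^2\}=\{p\mid x\in \overline Q,\ s(p)\le t_Q(x)\},$$
where $t_Q(x)=\|x-c_Q\|^2+d\ell_Q^2$. For $x\in\overline Q$,
$$d\ell_Q^2\le t_Q(x)\le\tfrac54d\ell_Q^2. \tag{3}$$
In particular, $Q'\subseteq Q$ implies $T_{Q'}\subseteq T_Q$.

We work in the compact convex polytope
$$\Omega=\{p\in T_{Q_0}\mid\pi_p(c_{Q_0})\le d\}.$$
It projects onto $[0,1]^d$. We have $s<0$ on its lower facet and $s\ge d$ on its upper facet. Put
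$$U_Q=(\operatorname{int}\Omega\cap\operatorname{int}T_Q)\setminus\bigcup_{Q'\text{ child of }Q\text{ in }\mathcal Q}T_{Q'},\qquad P_Q=\overline{U_Q}.$$
The sets $U_Q$ are open and pairwise disjoint. Their union contains every point of $\Omega$ that avoids the facet hyperplanes of $\Omega$ and of the tents. So the *regions* $P_Q$ cover $\Omega$.

Call a cluster $B$ *near* $Q$ if $\ell_B\ge\ell_Q$ and $Q\subseteq3B$. The root is near $Q$, and so is the parent of any cluster near $Q$. Let $\mathcal F_Q$ be the set of clusters that are not near $Q$ but whose parent is. The sets $O_B$ for $B$ near $Q$, together with the sets $A_B$ for $B\in\mathcal F_Q$, partition $A$. We count the former exactly and the latter by their tables:
$$\nu_Q(p)=\sum_{B\text{ near }Q}|\{a\in O_B\mid\pi_p(a)\le0\}|+\sum_{B\in\mathcal F_Q}N_B(p). \tag{4}$$
Define $\nu$ on $\bigcup_QU_Q$ by setting $\nu=\nu_Q$ on $U_Q$.

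**Lemma 5.** *Let $p=(x,z)\in U_Q$.*

1. *We have $\mu(x,s(p))\le\nu(p)\le\mu(x,(1+\varepsilon)s(p))$. The same bounds hold for each term of (4), counting only the sites of that term.*
2. *If $p'\in U_{Q'}$ lies above $p$, then $\nu(p)\le\nu(p')$.*

*Proof.* For the first part, only the upper bound for a term $B\in\mathcal F_Q$ needs proof. Such a term exists only if $M<n$, so $4\eta\le\varepsilon/2$. We claim that
$$E_B(x)\le\max\{s(p),\|x-a\|^2\}\quad\text{for all } a\in A_B. \tag{5}$$

If $x\notin3B$, then $\ell_B\le\|x-a\|$ and $D_B(x)\le\|x-a\|+\ell_B$. Hence $E_B(x)\le\|x-a\|^2$.

If $x\in3B$, then $E_B(x)\le\ell_B^2$. Let $G\in\mathcal Q$ be the neighbor of $B$ containing $x$. We cannot have $Q\subseteq G$, since $B$ is not near $Q$. Hence $G\subsetneq Q$ and $p\notin T_G$. By (3), $s(p)>d\ell_B^2$. This proves (5).

By (5), the inequality $\pi_p(a)\le4\eta E_B(x)$ implies $(1-\varepsilon/2)\|x-a\|^2\le s(p)$, and hence $\|x-a\|^2\le(1+\varepsilon)s(p)$. Lemma 4 now gives the upper bound.

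For the second part, $Q$ and $Q'$ both contain $x$, so they are nested. Since $p\in T_{Q'}$, we must have $Q\subseteq Q'$. Therefore every cluster near $Q'$ is near $Q$.

We show that $\nu_Q\le\nu_{Q'}$ everywhere. Every term of $\nu_{Q'}$ also occurs in $\nu_Q$, except for the terms $N_{B'}$ with $B'\in\mathcal F_{Q'}$ near $Q$. In $\nu_Q$, the sites of such a $B'$ are counted exactly or by tables of clusters $B\subsetneq B'$. By (1), we have $4\eta E_B\le2\eta E_{B'}$. So Lemma 4 bounds their total contribution by the number of $a\in A_{B'}$ of power at most $2\eta E_{B'}$, and bounds this number by $N_{B'}$.

Finally, $\nu_{Q'}$ does not decrease upward. Thus $\nu_Q(p)\le\nu_{Q'}(p)\le\nu_{Q'}(p')$. ∎

**Lemma 6.** *All but $O(1)$ terms of (4) vanish on $U_Q$. There is a set $\mathcal H_Q$ of $O(M)$ hyperplanes, including the facet hyperplanes of $\Omega$, of $T_Q$ and of the tents of the children of $Q$, such that $\nu$ is constant on each chamber of $\mathcal H_Q$ that lies in $U_Q$.*

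*Proof.* By Lemma 5 and (3), a term that is nonzero somewhere on $U_Q$ has a site $a$ within distance $2\sqrt d\,\ell_Q$ of $Q$. The dyadic cube $G$ of side $\ell_Q$ containing $a$ is therefore one of $O(1)$ cubes. Clusters near $Q$ have side at least $\ell_Q$, so the smallest one containing $a$ depends only on $G$. Call it $B(G)$. The term in question belongs to $B(G)$ or to one of its children. This leaves $O(1)$ *relevant* terms.

Let $\mathcal H_Q$ consist of the facet hyperplanes in the statement, the hyperplanes $\{p\mid\pi_p(a)=0\}$ for the sites of the relevant exact terms, and the hyperplanes of Lemma 4 for the relevant tables. By Lemmas 3 and 4, there are $O(M)$ of them. ∎

## 4 A simplicial bifiltration of optimal size

### 4.1 The cell complex

We glue the arrangements $\mathcal H_Q$ by overlaying them only where their regions meet. For $p\in\Omega$, let $I(p)=\{Q\mid p\in P_Q\}$. For nonempty $I\subseteq\mathcal Q$, let $\mathcal A_I$ be the arrangement of $\bigcup_{Q\in I}\mathcal H_Q$. The *cell* $\sigma(p)$ is the face of $\mathcal A_{I(p)}$ containing $p$.

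**Lemma 7.** *The function $I$ is constant on each cell, and $I(q)\supseteq I(p)$ for $q\in\overline{\sigma(p)}$. The cells partition $\Omega$, and the closure of each cell is a union of cells.*

*Proof.* Let $I=I(p)$. The polytope $\Omega$ and the regions $P_Q$ with $Q\in I$ are unions of closed chambers of $\mathcal A_I$. They contain $p$, so they contain $\overline{\sigma(p)}$. Hence $I(q)\supseteq I$ for $q\in\overline{\sigma(p)}$. It follows that $\mathcal A_{I(q)}$ refines $\mathcal A_I$, and so $\sigma(q)\subseteq\overline{\sigma(p)}$.

The regions indexed by $I$ cover a neighborhood of $p$ in $\Omega$. So they cover every chamber of $\mathcal A_I$ in $\Omega$ that is incident to $\sigma(p)$. They therefore cover a neighborhood in $\Omega$ of any $q\in\sigma(p)$. If $q\in P_{Q'}$, this neighborhood meets $U_{Q'}$, which is disjoint from every region other than $P_{Q'}$. Thus $Q'\in I$. We conclude that $I(q)=I$ and $\sigma(q)=\sigma(p)$. ∎

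Order the cells by $\sigma\le\tau$ if $\sigma\subseteq\overline\tau$. Dimension increases strictly along chains. The full-dimensional cells are the chambers of $\mathcal H_Q$ in $U_Q$, for $Q\in\mathcal Q$. The function $\nu$ is constant on each of them, and their closures cover $\Omega$. Define
$$r_\sigma=\min\{r\ge0\mid s(p)\le r^2\text{ for some }p\in\overline\sigma\},\qquad k_\sigma=\max\{\nu(\tau)\mid\tau\ge\sigma,\ \dim\tau=d+1\},$$
and
$$X_{r,k}=\mathrm{Ord}\{\sigma\mid r_\sigma\le r,\ k_\sigma\ge k\}.$$
This is a simplicial bifiltration of dimension $d+1$. It is 1-critical, since the chain $\sigma_0<\dots<\sigma_j$ appears at $(r_{\sigma_0},k_{\sigma_j})$.

### 4.2 Comparison of $X$ and Cov

**Theorem 8.** *The bifiltration $X$ is a $(1+\varepsilon)$-approximation of $\mathrm{Cov}$. For $\varepsilon=0$, the two are weakly equivalent.*

*Proof.* Let $L_k$ be the union of the closed full-dimensional cells with $\nu\ge k$. By Lemma 7, it is the union of the cells with $k_\sigma\ge k$. Put $Z_{r,k}=L_k\cap\{s\le r^2\}$.

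Apply Lemma 1 to the convex sets $\overline\sigma\cap\{s\le r^2\}$, indexed by the vertices of $X_{r,k}$, with $p_\sigma$ a minimizer of $s$ on $\overline\sigma$. The least element belonging to $p\in Z_{r,k}$ is $\sigma(p)$. We obtain an objectwise homotopy equivalence $X\to Z$.

Next, we show that $L_k$ is closed under moving up within $\Omega$. Call a point of $\Omega$ *generic* if it lies on no hyperplane of any $\mathcal H_Q$. Let $p\in L_k$, and let $p'\in\Omega$ lie strictly above $p$. Choose generic points $p_j\to p$ with $\nu(p_j)\ge k$. The vertical line through $p_j$ meets the hyperplanes in finitely many points. So for large $j$ there are generic points $p_j'$ above $p_j$ with $p_j'\to p'$. Lemma 5 gives $\nu(p_j')\ge k$, and hence $p'\in L_k$.

Let $W_{r,k}\subseteq[0,1]^d$ be the image of $Z_{r,k}$ under the projection $p\mapsto x$. By the previous paragraph, the fiber over $x\in W_{r,k}$ is a segment whose top point has $s=\min\{r^2,t_{Q_0}(x)\}$. These top points form a continuous section, and $Z_{r,k}$ deformation retracts vertically onto it. So $Z\to W$ is an objectwise homotopy equivalence.

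Put $\mathrm{Cov}'_{r,k}=\mathrm{Cov}_{r,k}\cap[0,1]^d$. Moving a point straight to its nearest point in $[0,1]^d$ does not increase its distance to any site. Hence $\mathrm{Cov}'\hookrightarrow\mathrm{Cov}$ is also an objectwise homotopy equivalence. It remains to prove
$$\mathrm{Cov}'_{r,k}\subseteq W_{r,k}\subseteq\mathrm{Cov}'_{(1+\varepsilon)r,k}.$$

Let $x\in\mathrm{Cov}'_{r,k}$. Let $p$ be the sphere centered at $x$ through its $k$-th nearest site, or of radius $0$ if $k=0$. Then $s(p)\le r^2$ and $0\le s(p)<d$. So $p$ is a limit of generic spheres in $\Omega$ that enclose at least $k$ sites. These have $\nu\ge k$ by Lemma 5. Therefore $p\in Z_{r,k}$ and $x\in W_{r,k}$.

For the second inclusion, the set $\{p\mid\mu(x,(1+\varepsilon)s(p))\ge k\}$ is closed. By Lemma 5, it contains $L_k$. So every $x\in W_{r,k}$ has at least $k$ sites within distance $\sqrt{1+\varepsilon}\,r$. ∎

### 4.3 Size of $X$

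For each neighbor $G$ of $Q\in\mathcal Q$, take the two smallest members of $\mathcal Q$ containing $G$, or the only one if there is just one. Let $\mathcal N(Q)$ be the resulting set of at most $2\cdot3^d$ cubes.

**Lemma 9.** *If $Q\in I(p)$ has minimal side, then $I(p)\subseteq\mathcal N(Q)$.*

*Proof.* Let $Q'\in I(p)$, and choose $p_j\in U_{Q'}$ with $p_j\to p$. After passing to a subsequence, the centers of the $p_j$ lie in a single neighbor $G$ of $Q$. Since $\ell_G\le\ell_{Q'}$, we have $G\subseteq Q'$.

Suppose $Q'\notin\mathcal N(Q)$. Then some $Q''\in\mathcal Q$ satisfies $G\subsetneq Q''\subsetneq Q'$. We have $p_j\notin T_{Q''}$, so (3) gives $s(p_j)>d\ell_{Q''}^2\ge4d\ell_Q^2$. But $p\in T_Q$ gives $s(p)\le\frac54d\ell_Q^2$, a contradiction. ∎

Let $\mathcal I$ be the family of all nonempty subsets of the sets $\mathcal N(Q)$. It has $O(n/M)$ members and includes every $I(p)$. For $I\in\mathcal I$, the arrangement $\mathcal A_I$ has $O(M)$ hyperplanes.

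**Proposition 10.** *The bifiltration $X$ has size $O(nM^d)$.*

*Proof.* Consider a chain of cells $\sigma_0<\dots<\sigma_j$, and let $I=I(\sigma_0)$. By Lemma 7, $I(\sigma_l)\subseteq I$, so each $\sigma_l$ is a union of faces of $\mathcal A_I$.

Set $F_0=\sigma_0$. A face $F_l\subseteq\sigma_l$ of $\mathcal A_I$ lies in $\overline{\sigma_{l+1}}$, and hence in the closure of some face $F_{l+1}\subseteq\sigma_{l+1}$. This yields a chain $F_0<\dots<F_j$ in $\mathcal A_I$. It determines the original chain, because cells are disjoint. By Lemma 2, each of the $O(n/M)$ arrangements has $O(M^{d+1})$ chains. ∎

### 4.4 Computation

**Proposition 11.** *The bifiltration $X$ can be computed in time $O(n\log n+nM^d)$.*

*Proof.* Compute $\mathcal B$, $\mathcal Q$ and the tables by Lemmas 3 and 4. Each $\mathcal N(Q)$ takes $O(1)$ tree queries, and sorting removes duplicates from $\mathcal I$.

To find the cluster $B(G)$ of Lemma 6, query the smallest cluster containing $G$ and ascend until the cluster is near $Q$. This takes $O(1)$ steps, because every cluster containing $G$ with side at least $(2\sqrt d+2)\ell_Q$ is near $Q$. We thus obtain all the sets $\mathcal H_Q$. Each remaining step takes time $O(M^{d+1})$ per $I\in\mathcal I$.

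*Cells.* Construct $\mathcal A_I$ and list its complete flags in $\Omega$. Mark a face if it lies in all regions indexed by $I$ and each incident chamber in $\Omega$ lies in one of these regions. By the proof of Lemma 7, the marked faces are exactly the cells $\sigma$ with $I(\sigma)=I$. Regions have constant complexity, so each containment test takes constant time.

*Order relation.* For each nonempty $J\subseteq I$, we compute the map that sends a face of $\mathcal A_I$ in $\Omega$ to the face of $\mathcal A_J$ containing it. Insert the missing hyperplanes into a copy of $\mathcal A_J$, and let every new face remember the original face containing it. This gives the map on a second copy of $\mathcal A_I$.

To identify the two copies, locate one complete flag in both by a linear scan, and then traverse adjacent flags simultaneously. The flags in $\Omega$ are the top simplices of a triangulated ball. So their adjacency graph is connected, and a flag has at most one neighbor that differs from it in a given dimension. Radix sorting builds this graph in linear time.

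The cells $\tau\ge\sigma$ with $I(\tau)=J$ are the marked faces of $\mathcal A_J$ whose closure contains the image of $\sigma$. Equivalently, they are the marked images of the faces $F\ge\sigma$ of $\mathcal A_I$, which we read off from the flags.

*Values of $k$.* Traverse the chambers of $\mathcal H_Q$. Crossing a hyperplane changes the status of at most one exactly counted site, and the relevant tables take $O(1)$ lookups. This gives $\nu$ on all full-dimensional cells, and then $k_\sigma$ on all cells.

*Values of $r$.* Process the faces of $\mathcal A_I$ in $\Omega$ by increasing dimension. On the affine hull of a face, the quadratic function $s$ has either a unique minimizer or none. If a minimizer exists and lies in the face, it gives the minimum over the closed face. Otherwise the minimum is attained on a closed facet. The time per face is proportional to its number of facets.

Finally, we list the chains of cells in time proportional to their number. ∎

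Since $M=O(\min\{n,1/\varepsilon\})$, Theorem 8 and Propositions 10 and 11 give the upper bound.

**Theorem 12.** *For any $n$ sites in $\mathbb R^d$ and any $\varepsilon\in[0,1]$, the multicover bifiltration has a 1-critical simplicial $(1+\varepsilon)$-approximation of dimension $d+1$ and size $O(n\min\{n,1/\varepsilon\}^d)$. It can be computed in time $O(n\log n+n\min\{n,1/\varepsilon\}^d)$.*

## 5 A matching lower bound

**Theorem 13.** *For every $d\ge1$ there are constants $c,m_0>0$ with the following property. Whenever $\min\{n,1/\varepsilon\}\ge m_0$, there are $n$ sites in $\mathbb R^d$ such that, for every field and every $0\le i<d$, each module that is $(1+\varepsilon)$-interleaved with $H_i(\mathrm{Cov})$ needs at least $c\,n\min\{n,1/\varepsilon\}^d$ generators.*

### 5.1 Sites on $d+1$ rays

Let $\xi_0,\dots,\xi_d$ be unit vectors forming a regular simplex centered at the origin. For $t\in\mathbb R^{d+1}$ near $0$, the points $(1+t_j)\xi_j$ have a circumcenter $x(t)$ and a circumradius $R(t)$ that depend smoothly on $t$. Differentiating $\|(1+t_j)\xi_j-x\|^2=R^2$ at $t=0$ gives
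$$\mathrm dt_j-\langle\xi_j,\mathrm dx\rangle=\mathrm dR.$$
Summing over $j$ gives $\partial R/\partial t_j(0)=1/(d+1)$.

Choose $\delta\in(0,1/4]$, depending only on $d$, such that on $[0,\delta]^{d+1}$ the circumcenter lies inside the simplex and
$$\Big|(d+1)\frac{\partial R}{\partial t_j}-1\Big|\le\frac1{8(d+1)}\quad\text{for all } j.$$
On this domain, $R$ is the radius of the smallest enclosing ball, so $R\le1+\delta$.

For an integer $m\ge4(d+1)$, take the $(d+1)m$ sites
$$a_{j,l}=(1+\delta l/m)\,\xi_j,\qquad 0\le j\le d,\quad 1\le l\le m.$$
Order $V=\{1,\dots,m\}^{d+1}$ coordinatewise. For $v\in V$, write $|v|=\sum_jv_j$ and $R_v=R(\delta v/m)$. Put $h=\delta/((d+1)m)$. Then $R_v$ increases with $v$, and
$$|R_{v'}-R_v-qh|\le h/8\quad\text{if } v\le v' \text{ and } q=|v'|-|v|\le d+1. \tag{6}$$

**Lemma 14.** *Let $Y_{r,k}=\mathrm{Ord}\{v\in V\mid R_v\le r,\ |v|\ge k\}$. For $k>dm$ there are natural homotopy equivalences $Y_{r,k}\to\mathrm{Cov}_{r,k}$.*

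*Proof.* Let $C_v$ be the set of centers of $r$-balls containing $a_{0,v_0},\dots,a_{d,v_d}$. It is compact and convex. It is nonempty exactly when $R_v\le r$, and it then contains $x(\delta v/m)$.

A ball containing these $d+1$ sites contains the origin, and hence every $a_{j,l}$ with $l\le v_j$. So $C_v\subseteq\mathrm{Cov}_{r,|v|}$, and $C_{v'}\subseteq C_v$ for $v\le v'$.

If $k>dm$ and $y\in\mathrm{Cov}_{r,k}$, the $r$-ball around $y$ contains a site of every ray. The outermost such sites give the greatest $v$ with $y\in C_v$, and $|v|\ge k$. Now apply Lemma 1 with the order reversed. ∎

### 5.2 Independent cycles

Let $V^*$ be the set of $b\in V$ whose coordinates are all even and lie in $[dm/(d+1),m)$. It has $\Omega(m^{d+1})$ elements. For $b\in V^*$, put $k_b=|b|+1>dm$. Fix $0\le i<d$, and write $H_{r,k}=H_i(\mathrm{Cov}_{r,k})$.

**Lemma 15.** *For each $b\in V^*$ there are classes $\zeta_b\in H_{r,k_b}$ for $r\ge R_b+(i+\frac98)h$, and linear maps $\psi_b:H_{r,k_b}\to\mathbb F$ for $r<R_b+(i+\frac{15}8)h$, with the following properties.*

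1. *The map $\psi_b$ vanishes on the image of $H_{r',k'}$ if $k'>k_b$ or $r'<R_b$.*
2. *Whenever they are defined, $\psi_b(\zeta_b)=\pm1$, and $\psi_b(\zeta_{b'})=0$ for $b'\ne b$ with $k_{b'}=k_b$.*

*Proof.* By Lemma 14, we may work in $Y$. Let $e_0,\dots,e_d$ be the standard basis of $\mathbb Z^{d+1}$, and put $e_S=\sum_{j\in S}e_j$. The elements
$$b+e_S,\qquad\emptyset\ne S\subsetneq\{0,\dots,i+1\},$$
span the barycentric subdivision of the boundary of an $(i+1)$-simplex. By (6), this sphere lies in $Y_{r,k_b}$ for $r\ge R_b+(i+\frac98)h$. Let $\zeta_b$ be its fundamental class.

One of the $i$-simplices of this sphere is the chain
$$\phi_b=(b+e_0<b+e_0+e_1<\dots<b+e_0+\dots+e_i).$$
No element fits between consecutive terms. An element $v$ below the first term has $|v|<k_b$. An element $v$ above the last term has $R_v\ge R_b+(i+\frac{15}8)h$, by (6) and monotonicity.

So for $r<R_b+(i+\frac{15}8)h$, the simplex $\phi_b$ is a face of no $(i+1)$-simplex of $Y_{r,k_b}$. Its coefficient in a cycle therefore depends only on the homology class. We take this coefficient as $\psi_b$.

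Property 1 holds because $\phi_b$ is absent from $Y_{r',k'}$ in those cases. For property 2, suppose that $\phi_b$ lies in the sphere of $b'$, with $|b'|=|b|$. Then $b+e_0=b'+e_j$ for some $j$. Since $b$ and $b'$ have even coordinates, $j=0$ and $b=b'$. ∎

### 5.3 Counting generators

*Proof of Theorem 13.* Take
$$m=\Big\lfloor\frac{\delta\min\{n,1/\varepsilon\}}{24(d+1)}\Big\rfloor,$$
and choose $m_0$ so that $m\ge4(d+1)$. Then $\varepsilon\le h/24$ and $(d+1)m\le n$.

Let $A$ consist of $\lfloor n/((d+1)m)\rfloor$ translates of the configuration above, plus single sites to bring the total to $n$. Place all these pieces at mutual distance greater than $4$. For $r\le2$ and $k\ge1$, the space $\mathrm{Cov}_{r,k}$ is the disjoint union of the multicovers of the pieces. In this range, Lemma 15 therefore holds with $b$ running over the disjoint union of the copies of $V^*$. This union has $\Omega(nm^d)$ elements.

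Put $\lambda=1+\varepsilon$. Let $\mathsf N$ be a module with interleaving maps $f:H_{r,k}\to\mathsf N_{\lambda r,k}$ and $g:\mathsf N_{r,k}\to H_{\lambda r,k}$, and fix a generating set of $\mathsf N$. Partition the elements $b$ into the groups
$$\Gamma_{k,q}=\{b\mid k_b=k,\ qh/4\le R_b<(q+1)h/4\},\qquad k,q\in\mathbb N.$$

Consider a nonempty group, and put $\alpha=qh/4+(i+\frac{11}8)h$. Then $\alpha+h/4\le1+\delta+(d+1)h<2$, and
$$\lambda^2\alpha\le\alpha+6\varepsilon\le\alpha+h/4=qh/4+(i+\tfrac{13}8)h .$$
So for all $b$ in the group, $\zeta_b$ is defined at radius $\alpha$ and $\psi_b$ is defined at radius $\lambda^2\alpha$. The linear map
$$\Psi=(\psi_b\circ g)_{b\in\Gamma_{k,q}}:\ \mathsf N_{\lambda\alpha,k}\to\mathbb F^{\Gamma_{k,q}}$$
is surjective, because it sends the elements $f(\zeta_b)$ to the standard basis, up to signs.

The space $\mathsf N_{\lambda\alpha,k}$ is spanned by the images of the generators at indices $(r',k')$ with $r'\le\lambda\alpha$ and $k'\ge k$. By naturality of $g$ and Lemma 15, $\Psi$ kills such an image unless $k'=k$ and $\lambda r'\ge qh/4$. Hence at least $|\Gamma_{k,q}|$ generators satisfy
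$$k'=k,\qquad qh/4\le\lambda r'\le qh/4+(d+1)h .$$
A given generator satisfies these conditions for at most $4d+5$ pairs $(k,q)$. Summing over the groups shows that there are $\Omega(nm^d)$ generators. ∎

**Corollary 16.** *For all $n\ge1$ and $\varepsilon\in[0,1]$, the minimum size of a simplicial $(1+\varepsilon)$-approximation of $\mathrm{Cov}$, in the worst case over $n$ sites in $\mathbb R^d$, is $\Theta(n\min\{n,1/\varepsilon\}^d)$.*

*Proof.* The upper bound is Theorem 12. The module $H_0$ of a simplicial bifiltration is generated by its vertices at their minimal indices. So Theorem 13 gives the lower bound when $\min\{n,1/\varepsilon\}\ge m_0$.

Otherwise, the claimed bound is $\Omega(n)$. It holds because the identity of $H_0(\mathrm{Cov}_{0,1})=\mathbb F^n$ factors through the approximating module at $(0,1)$. ∎

**Remark 17 (General position).** Theorem 13 does not depend on the collinearity of the sites. Moving each site by at most $\theta$ gives inclusions between the old and new multicovers that shift $r$ by $\theta$. Compose these with $f$ and $g$. The radius $\lambda^2\alpha$ then grows by at most $5\theta$, while the proof leaves a margin of $h/4$. The final window for $\lambda r'$ widens by $O(\theta)$. For $\theta<h/20$, the same count therefore applies. Taking $\varepsilon=0$, we see that the bound $O(n^{d+1})$ of [9] is optimal under the hypotheses of that paper.

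**Remark 18 (Truncations).** The generators found above have $k\le(d+1)m$. If only the levels $k\le K$ are to be approximated, we may also require $(d+1)m\le K$. This gives the lower bound $\Omega(n\min\{n,K,1/\varepsilon\}^d)$. So truncating at $K\ge1/\varepsilon$ saves at most a constant factor in the worst case. For $d\le2$ and sites in general position, this bound is tight for every $K\ge1$, by Theorem 12 and the truncated models of size $O(nK^d)$ from [9].

## 6 Conclusion

In fixed dimension, the cost of approximating the multicover bifiltration grows like $\varepsilon^{-d}$ per site. At $\varepsilon\approx1/n$ it reaches the cost of an exact model. Our constants grow rapidly with $d$, and we have not implemented the construction, so we make no claim about practical performance.

Two questions remain open here. First, our upper bound uses the linearity of the Euclidean power function, whereas Alonso's construction works in every norm. We do not know whether size $O(n\varepsilon^{-d})$ is attainable in that generality. Second, for $d\ge3$ and $K$ much smaller than $\min\{n,1/\varepsilon\}$, we have not determined the optimal size of an approximation truncated at level $K$.
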